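# The five-vertex model is a determinant on every simply connected domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burenev and Pronko expressed the partition function of the inhomogeneous five-vertex model on a rectangle, with boxed-plane-partition boundary conditions, as a determinant. De Gier, Kenyon, Wheeler and Zhou recently allowed arbitrary conditions on the top and bottom of the rectangle. We prove a determinant formula for every simply connected domain and every boundary condition. The matrix is a Lindström–Gessel–Viennot matrix for walks whose weights are modified along one extremal configuration. We also obtain all multi-point height distributions, and Fredholm determinants for emptiness probabilities. If arbitrarily many holes are allowed, the partition function is #P-hard.

## 1. Introduction

### 1.1. The model

A *domain* is a finite subgraph $D$ of $\mathbb Z^2$. Wherever one of the four edges at a vertex is missing, attach a half-edge, called a *leg*. Edges and legs are called *links*, and are oriented upwards or to the right. A *hole* is a bounded face of $D$ that is not a unit square. The domain is *simply connected* if it has no holes.

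A *boundary condition* consists of a set $S$ of $N$ left or bottom legs (*sources*) and a set $T$ of $N$ top or right legs (*sinks*). A *configuration* is a family of $N$ vertex-disjoint oriented paths from $S$ to $T$. The vertex $(i,j)$ has the following weight.

| empty | bottom → top | left → top | bottom → right | left → right |
|:-:|:-:|:-:|:-:|:-:|
| $x_i-y_j$ | $x_i$ | $y_j$ | $1$ | $1$ |

The partition function $Z$ is the sum over configurations of the product of these weights. We put
$$\Omega=\prod_{(i,j)\in D}(x_i-y_j)$$
and assume $\Omega\ne0$.

This is the model of [1]. Indeed, put $x_i=u_i^2$ and $y_j=\xi_j^2$. Let $o_l,o_b,o_r,o_t\in\{0,1\}$ be the occupations of the left, bottom, right and top links of a vertex. Its weight in [1] is our weight times
$$\alpha^{1-o_b-o_t}\,\Delta^{o_l+o_b-1}\,u_i^{o_l+o_r-1}\,\xi_j^{o_r-o_l-1}.$$
The product of these monomials is the same for all configurations, because $S$ and $T$ fix the number of steps between any two adjacent lattice lines.

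In the homogeneous case $x_i=1$, $y_j=\tau$, the model counts nonintersecting paths with weight $\tau$ per east-to-north turn, up to a constant factor. Its weights are not free-fermionic for $\tau\neq1$.

### 1.2. Previous results

- Burenev and Pronko [1], extending Bogoliubov [2], treated a rectangle whose sources are the first $N$ bottom legs and whose sinks are the last $N$ top legs. Asymptotics and boundary correlation functions for this geometry are studied in [3, 4, 5].
- De Gier, Kenyon, Wheeler and Zhou [6, Theorem 2.1] gave a determinant for a rectangle with arbitrary bottom sources and top sinks, and empty left and right sides. This is the strongest extension of [1] that I know. They note that the usual Lindström–Gessel–Viennot (LGV) and Kasteleyn methods do not apply.
- For homogeneous weights, Krattenthaler [7] counted nonintersecting paths by turns under ordering conditions on the endpoints. Krattenthaler–Prohaska [8] and Krattenthaler–Rubey [9] allowed one staircase wall (a one-sided ladder).

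### 1.3. New results

1. For **every simply connected domain and every boundary condition**, $Z/\Omega$ is an explicit $N\times N$ determinant (Theorem 1(a)). The domain need not be convex, and sources and sinks may be interspersed along its boundary. To my knowledge this is new even for homogeneous weights.
2. With $h$ holes and heights prescribed at $\mu$ faces, each flux sector is a coefficient of such a determinant in $h+\mu$ variables (Theorem 1(b)). This gives all multi-point height distributions. Emptiness probabilities along the right boundary are Fredholm determinants with a single kernel (Section 4).
3. On Young diagrams, including rectangles with arbitrary data on all four sides, there is a closed form with single contour integrals as entries (Theorem 2).
4. $Z$ is computable with polynomially many operations if the number of holes is bounded, and is #P-hard without that restriction (Theorem 3).

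**Credit for ideas.** The factor $w^{k-1}$ attached below to the $k$-th path comes from Schütz's TASEP determinant [10] and the Grothendieck wave functions [11]. Johansson and Rahman [12] remove such index-dependent factors by summation by parts, which suggested the change of basis in Section 3.2. The formula of [8] is an earlier case in which counting by turns gives a determinant of LGV shape.

## 2. The main theorem

### 2.1. Gates and the leftmost configuration

Suppose $D$ has $h$ holes. *Mark* any $\mu$ of its unit-square faces. For the partition function alone, take $\mu=0$.

A *row* is a connected component of the graph formed by the vertices and horizontal edges of $D$. A *gate* is a maximal sequence of vertical edges in which consecutive edges are opposite sides of an unmarked unit-square face. Each vertical leg also counts as a gate by itself.

The *gate graph* has the rows as nodes and the gates other than legs as edges. Its cycle rank is $h+\mu$. To see this, let $D$ have $V$ vertices, $E_{\rm hor}$ horizontal edges, $E_{\rm ver}$ vertical edges, $Q$ unit-square faces and $C$ components. The gate graph has $V-E_{\rm hor}$ nodes, $E_{\rm ver}-Q+\mu$ edges and $C$ components. Euler's formula for $D$ gives the claim.

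The *flux* $\mathbf n=(n_g)$ of a configuration records the number of occupied links in each gate $g$. It is conserved at every row. Hence it is determined by the boundary condition and its values on the $h+\mu$ gates outside a spanning forest. Let $Z(\mathbf n)$ be the total weight of the configurations with flux $\mathbf n$. If $h=\mu=0$, there is at most one flux.

Let $\kappa_g(i)$ be the number of occupied links of $g$ in columns $\le i$.

**Lemma 1.** *If configurations with flux $\mathbf n$ exist, one of them maximizes all the $\kappa_g(i)$ simultaneously.*

*Proof.* In a given row, let $A(i)$ count the occupied top links in columns $\le i$. Let $B(i)$ count the occupied bottom links in columns $\le i$, together with the left leg if it is occupied. The right link of vertex $i$ carries $B(i)-A(i)$ paths, and the vertex is visited $B(i)-A(i-1)$ times. So occupations of the vertical links with flux $\mathbf n$ define a configuration exactly when
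$$A(i)\le B(i)\le A(i-1)+1$$
at every vertex.

With $\mathbf n$ fixed, each $A(i)$ and $B(i)$ is a constant plus at most one value of some $\kappa_g$. Thus every constraint on the integers $\kappa_g(i)$ bounds either one of them or a difference of two. The solutions of such a system are closed under pointwise maximum. ∎

Call this configuration the *leftmost configuration* $\rho$. Number the sources and sinks so that $\rho$ joins $s_a$ to $t_a$.

A vertical link is *open* if it, or some link to its left in the same gate, belongs to $\rho$. Otherwise it is *closed*. By Lemma 1, no configuration with flux $\mathbf n$ uses a closed link.

### 2.2. The modified walks

Declare the outgoing links of each vertex *heavy* or *light* as follows.

- The top link is heavy, unless the right link of the same vertex belongs to $\rho$.
- The right link is light, unless it leads to a vertex whose bottom link belongs to $\rho$.

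A *walk* moves up and right in $D$ and avoids closed links. At each vertex $(i,j)$ that it visits, it collects the factor
$$\frac1{x_i-y_j}\times\begin{cases}x_i&\text{if it enters from below and leaves by a heavy link,}\\ y_j&\text{if it enters from the left and leaves by a heavy link,}\\ 1&\text{if it leaves by a light link.}\end{cases}$$

A walk has one further move, a *jump*. Suppose it arrives at a row along the rightmost link of a gate, in column $i$. This includes starting from a bottom leg. Suppose also that the next $\ell\ge1$ vertices of that row all have their bottom links in $\rho$. Then, instead of visiting the vertex in column $i$, the walk may enter the vertex in column $i+\ell$ from below, with a factor $(-1)^\ell$. It makes at most one jump per row.

Finally, a walk collects a variable $z_g$ when it leaves a row through an edge of the gate $g$. Let $G_{ab}$ be the total weight of the walks from $s_a$ to $t_b$.

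**Theorem 1.** *Let $D$ be a domain with any boundary condition that admits a configuration.*

*(a) If $D$ is simply connected, then, with no marked faces and all $z_g=1$,*
$$\boxed{\,Z=\Omega\,\det_{1\le a,b\le N}G_{ab}\,}$$

*(b) In general, let $\mathbf n$ be the flux of some configuration, and build $G$ from the leftmost configuration with that flux. Set $z_g=1$ on a spanning forest of the gate graph. Then*
$$Z(\mathbf n)=\Omega\cdot\Big[\prod_g z_g^{n_g}\Big]\det G,$$
*where the coefficient is taken in the remaining $h+\mu$ variables.*

The $x_i$ may coincide with one another, and so may the $y_j$. The homogeneous case therefore needs no limit.

**Example.** Let $D$ be the $3\times3$ grid without the vertex $(1,1)$, and take $x_i=1$, $y_j=\tau$. The sources are the bottom leg of $(1,2)$ and the left leg of $(2,1)$. The sinks are the top legs of $(2,3)$ and $(3,3)$. There are three configurations, and $Z=(1-\tau)(2\tau^2+\tau^3)$.

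The paths of $\rho$ are $(1,2),(1,3),(2,3)$ and $(2,1),(2,2),(3,2),(3,3)$. The horizontal edges into $(2,2)$ and $(3,3)$ are heavy, and the edge above $(2,2)$ is light. The only jump goes from $s_1$ to $(2,2)$. One finds
$$G=\begin{pmatrix}2\tau&3\tau^2\\ \tau&\tau+2\tau^2\end{pmatrix}\begin{pmatrix}(1-\tau)^{-3}&0\\0&(1-\tau)^{-4}\end{pmatrix},$$
and indeed $(1-\tau)^8\det G=Z$.

## 3. Proof of Theorem 1

We show that a change of basis in each gate turns the transfer matrix of every row into a matrix of minors.

Both sides of the theorem are polynomials in the $x_i$, the $y_j$ and $\Omega^{-1}$. We may therefore treat the parameters as indeterminates and work over $\mathbb F=\mathbb Q(x,y)$. The *normalized* weights are those of Section 1.1 divided by $x_i-y_j$.

All wedge products are over $\mathbb F$. For vectors $v_i$ and an index set $X$, we write $v_X=\bigwedge_{i\in X}v_i$, taken in increasing order.

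### 3.1. A wedge identity

For any polynomial $f(w)$,
$$wf=\frac{x\,(w-y)f+y\,(x-w)f}{x-y},\qquad f=\frac{(w-y)f+(x-w)f}{x-y}.\tag{1}$$

A *Young diagram* with $L$ columns and $M$ rows is an induced subgraph of $[1,L]\times[1,M]$ that contains $(L,1)$ and $(1,M)$ and is closed under moving left or down within this rectangle. Put
$$P_i=\prod_{i<p\le L}(x_p-w),\qquad E_{ij}=w^jP_i\prod_{j<q\le M}(w-y_q).$$
For the link $e$ from $(i,j)$ to $(i,j+1)$, set $\phi(e)=E_{ij}$. For the link from $(i,j)$ to $(i+1,j)$, set $\phi(e)=w^{-1}E_{ij}$. These definitions include the legs.

For links $X=\{e_1,\dots,e_m\}$ listed from northwest to southeast, put
$$\Gamma(X)=\phi(e_1)\wedge w\phi(e_2)\wedge\dots\wedge w^{m-1}\phi(e_m).$$

**Lemma 2.** *Let $W(X,Y)$ be the normalized partition function of a Young diagram with sources $X$ and sinks $Y$. Then*
$$\Gamma(Y)=\sum_XW(X,Y)\,\Gamma(X).\tag{2}$$

*Proof.* Remove the vertices one at a time, always at an outer corner. Keep track of the sequence of $L+M$ links crossed by the current staircase boundary. This sequence starts as the outgoing legs and ends as the incoming legs.

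Removing $(i,j)$ replaces the consecutive pair (top, right) by (left, bottom). With $f=w^{-1}E_{ij}$, these four links carry $wf$, $f$, $(x_i-w)f$ and $(w-y_j)f$, respectively.

If neither outgoing link is occupied, the wedge is unchanged, which matches the normalized weight $1$. If both are occupied, the wedge has two equal factors $w^{k-1}\cdot wf$ and $w^kf$, so it vanishes. If exactly one is occupied, (1) expands its factor with the normalized vertex weights as coefficients. ∎

### 3.2. A change of basis in each gate

A *state* of a gate $g$ is a set of $n_g$ open links. Suppose $n=n_g\ge1$, and let the open links occupy columns $g_-,\dots,g_+$. With $\kappa_g$ computed from $\rho$, put
$$p_i=\prod_{i<l\le g_+}(x_l-w),\qquad \sigma_i=w^{\kappa_g(i)-1}p_i\qquad(g_-\le i\le g_+).$$
Note that $1\le\kappa_g(i)\le i-g_-+1$.

Let $V^{(i)}$ be the space of multiples of $p_i$ of degree at most $g_+-g_-$, and let $V^{(g_--1)}=0$. These spaces form a complete flag. For $0\le r\le i-g_-$, we have $w^rp_i\in V^{(i)}$ and
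$$w^rp_i\equiv x_i^rp_i\pmod{V^{(i-1)}}.$$
So the $\sigma_i$ form a basis adapted to the flag.

For a state $X=\{i_1<\dots<i_n\}$, define $U_g$ by
$$p_{i_1}\wedge wp_{i_2}\wedge\dots\wedge w^{n-1}p_{i_n}=\sum_{X'}U_g(X',X)\,\sigma_{X'}.\tag{3}$$
Since $k-1\le i_k-g_-$, the same congruence shows that $U_g$ is triangular with nonzero diagonal. Hence it is invertible. For $n_g=0$, put $U_g=1$. Note that $U_g=1$ for every leg.

### 3.3. One row

An *in-state* of a row $R$ consists of a state of each gate below $R$, together with the left leg if it is a source. *Out-states* are defined in the same way, using the gates above $R$ and the right leg. For an in-state $X$ and an out-state $Y$, let $W_R(X,Y)$ be the normalized five-vertex weight of the row.

Let $H_R(e,e')$ be the total weight, without the $z_g$, of the passages of a walk that arrives at $R$ along $e$ and leaves along $e'$. Put
$$F_R(X,Y)=\det\big[H_R(e,e')\big]_{e\in X,\;e'\in Y},$$
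with links ordered from left to right. Let $U_R^-$ and $U_R^+$ be the tensor products of the $U_g$ over the gates below and above $R$.

**Lemma 3.** $\;U_R^-\,W_R=F_R\,U_R^+$.

*Proof.* If $\rho$ misses $R$, all four matrices equal $1$. Otherwise, discard the vertices to the left of the first vertex visited by $\rho$. Their vertical links are closed and no source enters them, so neither configurations nor walks visit them.

Number the remaining columns $1,\dots,L$, and write $y$ for the parameter of the row. Number the incoming links $0$ (left) and $1,\dots,L$ (bottom). Let $k(i)$ be the number of links of $\rho$ among $0,\dots,i$. Then $k(1)=1$. Put $m=k(L)$, and set $k(L+1)=m$.

Define
$$\beta_0=P_0,\qquad \beta_i=w^{k(i)-1}(w-y)P_i\quad(1\le i\le L).$$
These lie in the space $\mathcal V$ of polynomials of degree at most $L$. They form a basis of it, since their matrix of values at $y,x_1,\dots,x_L$ is triangular with nonzero diagonal.

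*Step 1: walks without jumps.* Put $\beta_i$ on the incoming link $i$, and $w^{k(i+1)-1}P_i$ on the right link of vertex $i$. Put $w^{k'(i)}P_i$ on its top link, where $k'(i)$ counts the top links of $\rho$ in columns $\le i$. We have $k'(i)=k(i)-1$ if the right link of vertex $i$ is in $\rho$, and $k'(i)=k(i)$ otherwise.

Let $f=w^{k(i)-1}P_i$. The bottom and left links of vertex $i$ carry $(w-y)f$ and $(x_i-w)f$. Each outgoing link carries $wf$ if it is heavy and $f$ if it is light. By (1), the polynomial $\psi_e$ on an outgoing link $e$ of the row is therefore
$$\psi_e=\sum_{i=0}^LH^0(i,e)\,\beta_i,\tag{4}$$
where $H^0$ is the weight of the passages without a jump.

*Step 2: jumps.* Split $\{0,\dots,L\}$ into intervals, called *blocks*: the set $\{0\}$, each closed link by itself, and the open part of each gate. Call the last element of a block an *end*. A set $X$ is an in-state exactly when
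$$|X\cap[0,c]|=k(c)\quad\text{for every end }c.\tag{5}$$

For $i\ge1$, let $c$ be the largest end less than $i$. Put
$$\tilde\beta_i=\begin{cases}\beta_i-(-1)^{i-c}\beta_c&\text{if $c\ge1$ and the links $c+1,\dots,i$ all lie in $\rho$},\\ \beta_i&\text{otherwise,}\end{cases}$$
and put $\tilde\beta_0=\beta_0$. This is another basis of $\mathcal V$. Iterating the definition gives
$$\beta_i=\tilde\beta_i+\sum_c(-1)^{i-c}\tilde\beta_c,$$
where the sum is over all ends $1\le c<i$ such that $c+1,\dots,i$ lie in $\rho$.

When we substitute this into (4), the extra terms are exactly the jumps. So, for every link $i$ that can belong to an in-state, the coefficient of $\tilde\beta_i$ in $\psi_e$ is $H_R(i,e)$.

Let $\Pi$ be the projection of $\bigwedge^m\mathcal V$ that fixes $\tilde\beta_X$ when $X$ is an in-state and kills the other $\tilde\beta_X$. For each out-state $Y$ we obtain
$$\Pi\psi_Y=\sum_{X\text{ in-state}}F_R(X,Y)\,\tilde\beta_X.\tag{6}$$

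*Step 3: two subspaces.* For an end $c$, let $\mathcal V_{\le c}$ and $\mathcal V_{>c}$ be the spans of the $\tilde\beta_i$ with $i\le c$ and with $i>c$. We claim:

- $\mathcal V_{\le c}$ consists of the multiples of $P_c$ in $\mathcal V$.
- If $k(c)\ge1$, then $\mathcal V_{>c}$ consists of the multiples of $w^{k(c)-1}(w-y)$ of degree less than $k(c)+L-c$.

The dimensions agree, and the divisibility is immediate. It remains to check the degree bound, which is trivial for $c=0$.

For $i\ge1$, the polynomial $\beta_i$ has degree $k(i)+L-i$ and leading coefficient $(-1)^{L-i}$. As $i$ increases, this degree stays constant at links of $\rho$ and drops at the other links. Let $i>c\ge1$, and let $c'\ge c$ be the largest end less than $i$. Either the degree drops between $c'$ and $i$, or the leading term is cancelled in the definition of $\tilde\beta_i$. In both cases $\deg\tilde\beta_i<\deg\beta_{c'}\le\deg\beta_c$, as required.

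*Step 4: the terms that are not in-states.* Apply Lemma 2 to the row, with $Y$ an out-state. Let $X=\{i_1<\dots<i_m\}$ satisfy $W(X,Y)\ne0$. Then $X$ does not contain both $0$ and $1$, so $i_l\ge l$ whenever $i_l\neq0$. The $l$-th factor of $\Gamma(X)$ is $w^{l-1}(w-y)P_{i_l}$, or $P_0$ if $i_l=0$. It therefore lies in $\mathcal V$.

Suppose $X$ is not an in-state. Choose an end $c$ at which $q=|X\cap[0,c]|$ differs from $r=k(c)$.

If $q>r$, the first $q$ factors lie in $\mathcal V_{\le c}$.

If $q<r$, then $i_l\ge c+1+l-r$ for all $l\ge r$. For these $l$, the $l$-th factor is divisible by $w^{r-1}(w-y)$ and has degree $l+L-i_l<r+L-c$. Thus $m-r+1$ factors lie in $\mathcal V_{>c}$.

In either case, every $\tilde\beta_{X'}$ occurring in $\Gamma(X)$ violates (5) at $c$. Hence $\Pi\Gamma(X)=0$.

*Step 5: the remaining terms.* Let $X$ be an in-state. Consider a lower gate $g$ with $n_g\geq1$ that is preceded by $r$ elements of $X$. Its factors in $\Gamma(X)$ are the factors on the left of (3), each multiplied by $w^r(w-y)P_{g_+}$. The same multiplication sends $\sigma_i$ to $\beta_i$. An occupied left leg contributes $\beta_0$. Hence
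$$\Gamma(X)=\sum_{X'}U_R^-(X',X)\,\beta_{X'}.$$
Moreover, $\Pi\beta_{X'}=\tilde\beta_{X'}$ for every in-state $X'$. Indeed, $\beta_i-\tilde\beta_i$ involves only earlier blocks, so every other term in the expansion violates (5).

The same comparison applies to the upper gates, with multiplier $w^{r+1}P_{g_+}$. An occupied right leg contributes $w^{m-1}P_L$, which is its polynomial $\psi_e$. Thus
$$\Gamma(Y)=\sum_{Y'}U_R^+(Y',Y)\,\psi_{Y'}.$$

Apply $\Pi$ to (2) and use (6). Comparing coefficients of $\tilde\beta_{X'}$ gives $F_RU_R^+=U_R^-W_R$. ∎

### 3.4. Gluing the rows

By Lemma 1, $Z(\mathbf n)/\Omega$ is the sum of $\prod_RW_R$ over the states of all gates. Substitute $W_R=(U_R^-)^{-1}F_RU_R^+$. Each gate other than a leg receives $U_g$ from the row below and $U_g^{-1}$ from the row above. These cancel, so
$$Z(\mathbf n)/\Omega=\sum_{\text{gate states}}\ \prod_RF_R.\tag{7}$$

Consider the acyclic network whose nodes are the sources, the sinks and the open vertical edges. Its arcs $e\to e'$ have weights $H_R(e,e')$, and each edge of a gate $g$ has node weight $z_g$. The path matrix of this network is $G$.

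The LGV lemma [13] states that $\det G$ is the sum, over node-disjoint families of paths from $S$ to $T$, of their weights times the signs of the induced permutations. Such a family consists of a set of open links in each gate and, for each row, a bijection from the chosen incoming links to the chosen outgoing links.

The sizes of these sets are conserved at every row. The coefficient extraction in Theorem 1(b) therefore forces size $n_g$ in every gate.

If all the row bijections preserve order, the induced permutation depends only on $\mathbf n$. It is then the permutation of $\rho$, which is the identity. Changing one row bijection by a transposition changes the induced permutation by a transposition. So the sign of a family is the product of the signs of its row bijections.

Summing over the bijections gives the right side of (7). This proves (b), and (a) is the case $h=\mu=0$. ∎

## 4. Correlation functions

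Let $D$ be simply connected with $Z\ne0$, and let $\mathbb P$ denote weight divided by $Z$. In this section, $G$ and $\rho$ are those of Theorem 1(a).

The *height* $\eta(f)$ of a unit-square face $f$ is the number of occupied edges to its left in the gate containing its vertical sides. This is the usual height function, up to a shift fixed by the boundary condition.

**Corollary 1.** *Suppose some configuration has heights $\eta_1,\dots,\eta_\mu$ at distinct faces $f_1,\dots,f_\mu$. Mark these faces, and let $n_l$ be the flux of that configuration through the gate immediately to the left of $f_l$. Let $G^{\eta}(z)$ be the matrix of Theorem 1(b), with variable $z_l$ on that gate. Then*
$$\mathbb P\big(\eta(f_l)=\eta_l\text{ for all }l\big)=\oint\!\cdots\!\oint\frac{\det G^{\eta}(z)}{\det G}\prod_{l=1}^{\mu}\frac{dz_l}{2\pi \mathrm i\,z_l^{n_l+1}},$$
*where the contours surround $0$.*

*Proof.* Prescribing the heights is equivalent to prescribing the $n_l$. The other gates are the rightmost pieces of the original gates, so they form a spanning forest. Apply Theorem 1. ∎

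Occupations of links are determined by adjacent heights, so this gives all edge correlation functions as well.

For open vertical edges, sources and sinks, let $G(e,e')$ be the total weight of the paths of positive length from $e$ to $e'$ in the network of Section 3.4. Define a kernel of Eynard–Mehta form by
$$K(e,e')=\sum_{a,b}G(e,t_b)\,(G^{-1})_{ba}\,G(s_a,e')-G(e,e').$$

**Corollary 2.** *Let $A$ be a set of open vertical edges, disjoint from $\rho$, that meets each gate in a possibly empty rightmost segment. Then*
$$\mathbb P(A\text{ is unoccupied})=\det(I-K)_{A\times A}.$$

*Proof.* Delete the edges of $A$. The gate graph and the leftmost configuration do not change. No new jump appears, because the links following a shortened gate are not in $\rho$. By Theorem 1(a), the probability is $\det G^A/\det G$, where $G^A$ sums over the walks avoiding $A$.

Inclusion–exclusion gives
$$G^A=G-G_{SA}(I+G_{AA})^{-1}G_{AT}.$$
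Also $\det(I+G_{AA})=1$, since the network is acyclic. Taking both Schur complements of $\begin{pmatrix}G&G_{SA}\\G_{AT}&I+G_{AA}\end{pmatrix}$ gives
$$\det G^A=\det G\cdot\det\big(I+G_{AA}-G_{AT}G^{-1}G_{SA}\big).\qquad∎$$

If a union of rightmost segments meets $\rho$, Lemma 1 shows that it is never unoccupied. So in the geometry of [1], the single kernel $K$ determines the whole law of the rightmost path, which bounds the empty southeast corner.

## 5. A closed form for Young diagrams

Let $D$ be a Young diagram with any boundary condition. Number the sources and sinks from northwest to southeast. Assume that all parameters are nonzero and that $x_p\ne y_q$ for all $p,q$.

Let $s_a$ be attached to $(i,j)$ and $t_b$ to $(i',j')$. Put $\epsilon=1$ if $t_b$ is horizontal and $\epsilon=0$ otherwise. Define
$$I_{ab}(w)=\frac{w^{\,b-a+j'-j-\epsilon}}{\prod_{p=i}^{i'}(x_p-w)\prod_{q=j}^{j'}(w-y_q)},$$
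with $I_{ab}=0$ if $i'<i$ or $j'<j$. Write $\oint_x$ for integration against $dw/2\pi\mathrm i$ around the points $x_p$ only, and $\oint_y$ likewise for the points $y_q$.

**Theorem 2.** *We have $Z=\Omega\det_{1\le a,b\le N} J_{ab}$, where*
$$J_{ab}=\begin{cases}-\oint_x w\,I_{ab}&\text{if $s_a$ is a bottom leg},\\[2pt] y_j\oint_yI_{ab}&\text{if $s_a$ is a left leg}.\end{cases}$$

For a rectangle with empty sides, this is [6, Theorem 2.1] up to normalization.

*Proof.* In the two cases, respectively, define
$$\lambda_a(f)=\oint_x\frac{f}{(w-x_i)\,w^{a-1}\phi(s_a)},\qquad \lambda_a(f)=\oint_y\frac{y_j\,f}{(w-y_j)\,w^{a}\phi(s_a)}.$$
Then $J_{ab}=\lambda_a(w^{b-1}\phi(t_b))$.

For a set $S'=\{s'_1,\dots,s'_N\}$ of incoming legs, put $C_{ab}=\lambda_a(w^{b-1}\phi(s'_b))$. By Lemma 2, it suffices to show that $\det C$ is $1$ for $S'=S$ and $0$ otherwise.

Let $\delta$ be the position of $s'_b$ minus the position of $s_a$ in the list of all incoming legs.

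- If one leg is a left leg and the other a bottom leg, no pole is enclosed, so $C_{ab}=0$.
- For two bottom legs, no pole is enclosed when $\delta<0$. Otherwise the integrand is $w^{b-a}$ divided by a polynomial of degree $\delta+1$ whose roots are all enclosed. The integral vanishes if $0\le b-a<\delta$.
- For two left legs, no pole is enclosed when $\delta>0$. Otherwise the integrand is $y_jw^{b-a-1-\delta}$ divided by a polynomial of degree $1-\delta$ whose roots are all enclosed. The integral vanishes if $\delta<b-a\le0$.

If $s'_c$ strictly precedes $s_c$, it follows that $C_{ab}=0$ whenever $b\le c\le a$. If $s'_c$ strictly follows $s_c$, then $C_{ab}=0$ whenever $a\le c\le b$. In each case $C$ has a zero block whose dimensions sum to $N+1$, so $\det C=0$.

If $S'=S$, then $C$ is block diagonal, and its blocks are triangular with unit diagonal. ∎

**Recovering the formula of [1].** Take the $L\times M$ rectangle with the boundary condition of [1], and put $\Theta(w)=\prod_q(w-y_q)$. Wedge (2), for $Y=T$, with $\Theta w^{N-1}\wedge\dots\wedge\Theta w^{L-2}$. Then take the determinant of values at $x_1,\dots,x_L$.

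Every term with $X\ne S$ vanishes. Either $X$ contains a left leg, whose polynomial vanishes at all $x_i$, or the last factor of $\Gamma(X)$ lies in the span of the added polynomials. Triangular elimination on the two remaining wedges gives
$$Z=\prod_{i=1}^Lx_i^{\max(i-1-L+N,\,0)-\min(i-1,\,N-1)}\;\frac{\det\big[x_i^{M},\dots,x_i^{M+N-1},\ \Theta(x_i)x_i^{N-1},\dots,\Theta(x_i)x_i^{L-2}\big]_{i=1}^{L}}{\prod_{i<i'}(x_{i'}-x_i)}.$$
This is the determinant of [1, Theorem 1] in our normalization.

## 6. The role of holes

**Theorem 3.** *(a) For each fixed $h$, the partition function on domains with at most $h$ holes can be computed with polynomially many arithmetic operations.*

*(b) Fix a rational $\tau\ne0,1$, and take $x_i=1$, $y_j=\tau$. Computing $Z$ for arbitrary domains and boundary conditions is #P-hard.*

*Proof of (a).* There are at most $(N+1)^h$ candidate fluxes. For each, the system of difference constraints in Lemma 1 can be solved by a shortest-path algorithm. This decides whether a configuration exists and finds $\rho$. The entries of $G$ are computed by recursion in an acyclic network. The required coefficient is found by interpolation, since $\det G$ has degree at most $N$ in each variable.

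*Proof of (b).* The number of empty vertices is fixed by the boundary condition, so we may give them weight $1$. Draw an arrow pointing up or right on each occupied link, and down or left on each empty link. A vertex then has the six-vertex weights $(w_1,\dots,w_6)=(1,0,1,1,1,\tau)$.

We use the following case of the classification of Cai, Fu and Shao [14]. Consider plane 4-regular graphs whose half-edges at each vertex are labelled left, bottom, right, top in counterclockwise order. Suppose $w_2=0$, the other five weights are nonzero, and $w_3w_4\ne w_5w_6$. Then the weighted sum over Eulerian orientations of such graphs is #P-hard.

Given such a graph, draw it in a grid of polynomial size, preserving the embedding [15]. Its edges become internally disjoint grid paths, which we call *wires*. Refine the grid and reroute the wires locally so that:

- each half-edge leaves its vertex in the direction of its label;
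- each wire, followed from one end, has both an eastward and a westward segment.

Let $D$ be the drawing. At every bend that uses its top and right edges, make the bottom leg a source. At every bend that uses its left and bottom edges, make the right leg a sink. Counting the heads and tails of edges shows that $|S|=|T|$.

Each wire now has exactly two allowed states, corresponding to its two orientations. Source and sink bends have weight $1$ in both states. So an oriented wire has weight $\tau^m$, where $m$ is the number of east-to-north turns made in that orientation.

Inserting a north–east–south detour into an eastward segment increases $m$ by one. It leaves the count for the opposite orientation unchanged. After a further polynomial refinement of the grid, we can therefore make the two counts equal on every wire. Then $Z$ is a known nonzero multiple of the given six-vertex partition function. ∎

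Thus, unless #P problems can be solved in polynomial time, no polynomial-time constructible determinant gives $Z$ on all domains with holes.
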